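\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\numberwithin{equation}{section}

\newcommand{\mdbar}{\bar{\partial}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[$C^k$ estimates by scaling]
{Weighted $C^k$ estimates on non-smooth domains by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ehsani's weighted $C^k$ estimates for
$(0,q)$-forms, $q\ge1$, on Henkin-Leiterer domains. Integral
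representations are replaced by two changes of scale and a Liouville
theorem. The proof gives every H\"older exponent below $1/2$ in place
of $1/4$, needs a smaller power of the weight, and applies to any
Hermitian metric and to defining functions with degenerate critical
points.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a relatively compact domain in a Hermitian manifold $X$ of
complex dimension $n$. Suppose that $D=\{r<0\}$, where $r$ is smooth
in a neighborhood of $\overline D$ and strictly plurisubharmonic near
$\partial D$. The boundary may be singular, since $dr$ is allowed to
vanish on it. These are the Henkin-Leiterer domains \cite{HL}.

Put $\gamma=|\partial r|$. Ehsani proved the following in \cite{Eh}.

\begin{thrm}[Ehsani]
\label{old}
Assume that $r$ is a Morse function and that the metric is the Levi
form of $r$ near $\partial D$. Let $\alpha<1/4$ and $N>3(n+6)+8k$.
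Then for $f\in L^2_{0,q}(D)\cap\Dom(\mdbar)\cap\Dom(\mdbar^{\ast})$,
$q\ge1$,
\begin{equation}
\label{main}
\|\gamma^{N}f\|_{C^{k+\alpha}}\lesssim
\|\gamma^{k+2}\mdbar f\|_{C^k}
+\|\gamma^{k+2}\mdbar^{\ast}f\|_{C^k}+\|f\|_2 .
\end{equation}
\end{thrm}

That proof starts from the integral representation of \cite{EhInt}.
It commutes vector fields through the integral operators and
estimates their kernels type by type, keeping track of the powers of
$\gamma$. The same calculus is developed further in \cite{EL}.

We use no integral representation, and we obtain a stronger
statement.

\begin{thrm}
\label{new}
Let $D$ be any Henkin-Leiterer domain, with any Hermitian metric on
$X$. Let $k\ge0$ be an integer, $0<\alpha<1/2$, and
\[
N\ge k+\alpha+\max(n,k+1).
\]
Then \eqref{main} holds for all
$f\in L^2_{0,q}(D)\cap\Dom(\mdbar)\cap\Dom(\mdbar^{\ast})$, $q\ge1$.
\end{thrm}

Every $N>3(n+6)+8k$ satisfies this condition, so Theorem \ref{new}
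contains Theorem \ref{old}. The range $\alpha<1/2$ is the one found
by Lieb and Range \cite{LR} for smooth boundaries. For Lipschitz
estimates in the smooth case by means of parametrices, see \cite{GS}
and \cite{BGS}. We do not use these results: the estimate we need at
smooth boundary points is proved below.

There are two difficulties, and each is met by a change of scale. The
first is the singular boundary. If the ball of radius $c\gamma(\zeta)$
about $\zeta\in\partial D$ is dilated to unit size, the boundary
becomes smooth and strictly pseudoconvex, with bounds independent of
$\zeta$. The weights then come only from undoing the dilation. The
second is that the boundary problem is not elliptic. The normal part
of $f$, however, solves a Dirichlet problem. The tangential part
solves a first order system which has a limit under non-isotropic
dilations. In the limit this system implies a heat equation whose time
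runs from the interior towards the boundary, and one integration by
parts gives a Liouville theorem. The H\"older estimate follows by
compactness.

Several of these ideas are borrowed. Deducing H\"older estimates from
a Liouville theorem is the method of Simon \cite{Si}, and Shaw and
Wang \cite{SW} used scaling to prove H\"older estimates for
$\square_b$. The limiting vector fields and the formula for their Kohn
Laplacian are those of Folland and Stein \cite{FS}. The ellipticity of
the normal part, and the passage to higher derivatives by tangential
commutators, belong to the classical $L^2$ theory \cite{FK}. Balls of
radius $c\gamma$ appear in \cite{Sc} and \cite{Eh}, where they carry
coordinates for kernel estimates.

Section \ref{adm} carries out the first dilation and fixes a frame.
Section \ref{est} proves an a priori H\"older estimate. In Section
\ref{ck} we pass to higher derivatives and restore the weights. The
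only substantial results quoted are three textbook facts about
elliptic and pseudodifferential operators, stated below as (A), (B)
and (C).

\section{Admissible charts}
\label{adm}

Throughout, $q\ge1$ and $0<\alpha<1/2$. Derivatives, distances and
balls on $X$ are taken in a fixed finite atlas of holomorphic charts
around $\overline D$, each extending to a slightly larger chart. We
write $\nabla^jf$ for the derivatives of order $j$ of the coefficients
of $f$, and $[\,\cdot\,]_\alpha$ for the H\"older seminorm. The $C^k$
norm is the sum of the sup norms of $\nabla^jf$ for $j\le k$, and the
$C^{k+\alpha}$ norm adds the seminorms $[\nabla^jf]_\alpha$. We let
$\vartheta$ be the formal adjoint of $\mdbar$ and set
\[
\cD=\mdbar+\vartheta ,
\]
acting on $(0,\ast)$-forms of all degrees. The unit ball of $\CC^n$ is
$\BB$.

\begin{defn}
Consider pairs $(h,\rho)$, where $h$ is a Hermitian metric on $\BB$
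and $\rho$ is a real function on $\BB$ with $\rho(0)=0$. A family of
such pairs is \emph{admissible} if
\begin{enumerate}
\item[i)] for each $j\ge0$, $\nabla^jh$ and $\nabla^j\rho$ have a
bound common to the family;
\item[ii)] $h$, the complex Hessian of $\rho$, and $|d\rho|$ have a
positive lower bound common to the family.
\end{enumerate}
We call the members \emph{admissible charts} and put
$\Omega=\{\rho<0\}\subset\BB$.
\end{defn}

All constants in estimates on admissible charts will be
\emph{uniform}: they may depend on the family but not on the member.

\begin{lemma}
\label{scale}
There is $c>0$ with the following properties. For
$\zeta\in\overline D$ with $\gamma(\zeta)>0$, put
$\delta=c\gamma(\zeta)$ and $\Psi(z)=\zeta+\delta z$.
\begin{enumerate}
\item[i)] On $\Psi(\BB)$ we have
$\gamma(\zeta)/2\le\gamma\le2\gamma(\zeta)$ and, for every real $s$,
\begin{equation}
\label{weight}
|\nabla^j\gamma^s|\lesssim\gamma^{s-j}.
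\end{equation}
\item[ii)] If $h_X$ is the metric of $X$, the pairs
$(\delta^{-2}\Psi^{\ast}h_X,\ \delta^{-2}r\circ\Psi)$ with
$\zeta\in\partial D$ form an admissible family.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma$ is the length of a smooth form, so it is bounded
and Lipschitz. This gives the first assertion for small $c$. The
coefficients of $\partial r/\gamma(\zeta)$, composed with $\Psi$, have
bounded derivatives of every order, and the length of this form lies
between $1/2$ and $2$. Hence every power of $\gamma\circ\Psi/\gamma(\zeta)$
has bounded derivatives, which is \eqref{weight}.

The coefficients of $\delta^{-2}\Psi^{\ast}h_X$ are those of $h_X$
composed with $\Psi$. For $\rho=\delta^{-2}r\circ\Psi$ we have
$\nabla^j\rho=\delta^{j-2}(\nabla^jr)\circ\Psi$. Thus $|d\rho|\simeq1$
by i), the higher derivatives are bounded, and the complex Hessian of
$\rho$ is that of $r$. Finally $\rho(0)=0$, so $\rho$ is bounded.
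\end{proof}

Now fix an admissible family. In each chart put $y=-\rho$. Choose
coordinates $x\in\RR^{2n-1}$ on $\{\rho=0\}$, centered at $0$, and
extend them to be constant along the gradient lines of $\rho$. By the
implicit function theorem, $(x,y)$ are coordinates with uniform bounds
on
\[
U=\{|x|<b,\ 0\le y<b\}
\]
for a uniform $b>0$. For a uniform $\eta\in(0,1)$, the set
$\Omega\cap\eta\BB$ lies in $\{|x|\le b/2,\ y\le b/2\}$. Note that $U$
includes its face $y=0$, so compact subsets of $U$ may meet that face.

Take an orthonormal frame $\omega^1,\dots,\omega^n$ of $(1,0)$-forms
on $U$, with uniform bounds, such that
$\omega^n=\partial\rho/|\partial\rho|$. Let $L_1,\dots,L_n$ be the dual
frame. The fields $L_j$, $j<n$, have no $\partial_y$ component. Since
$\re L_n$ is parallel to the gradient of $\rho$,
\[
\overline L_n=-|\partial\rho|\,(\partial_y-iT)
\]
for a real field $T$ with no $\partial_y$ component. From
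$\partial\rho(L_n)=|\partial\rho|$ and $\partial\rho(\overline L_n)=0$
we get
\begin{equation}
\label{drho}
\partial\rho(T)=i/2,\qquad \partial\rho(\partial_y)=-1/2 .
\end{equation}
For $j,l<n$, Cartan's formula gives $\partial\rho([L_j,L_l])=0$ and
$\partial\rho([L_j,\overline L_l])=c_{jl}$, where the matrix
$c_{jl}=\partial\mdbar\rho(L_j,\overline L_l)$ is uniformly positive
definite. Hence, modulo $L_1,\dots,L_{n-1}$ and their conjugates,
\begin{equation}
\label{bracket}
[L_j,L_l]\equiv0,\qquad [L_j,\overline L_l]\equiv-2ic_{jl}T .
\end{equation}

We identify a form on $U$ with its vector of coefficients in the basis
$\bar\omega^J$. Exterior multiplication by $\bar\omega^j$ is then a
constant matrix $e_j$, and
\begin{equation}
\label{car}
e_je_l+e_le_j=0,\qquad e_je_l^{\ast}+e_l^{\ast}e_j=\delta_{jl}.
\end{equation}
Up to a term of order zero,
$\cD=\sum_{j\le n}(e_j\overline L_j-e_j^{\ast}L_j)$. Write this in the
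coordinates $(x,y)$ as $\cD=\sum_{i=1}^{2n}A_i\partial_i+A_0$. By
\eqref{car},
\begin{equation}
\label{clifford}
A_iA_j+A_jA_i=-2a^{ij}I,
\end{equation}
where $\sum a^{ij}\xi_i\xi_j=\sum_j|\xi(L_j)|^2$ is a real, uniformly
positive quadratic form. In particular $\cD$ is elliptic and each
$A_i$, $i\ge1$, is invertible.

Split a form as $u=u'+u''$, where the \emph{normal part} $u''$
collects the terms containing $\bar\omega^n$, and $u'$ is the
\emph{tangential part}. Put
\[
\cD_b=\sum_{j<n}(e_j\overline L_j-e_j^{\ast}L_j).
\]
Then $\cD u=\cD_bu'+e_n\overline L_nu'+O(|\nabla u''|+|u|)$, and the
first two terms on the right are orthogonal. Therefore
\begin{equation}
\label{split}
|\cD_bu'|+|(\partial_y-iT)u'|\lesssim|\cD u|+|\nabla u''|+|u| .
\end{equation}

\section{Estimates}
\label{est}

In this section $K$ is a fixed compact subset of $U$, and
\[
p=\frac{2n+2}{1-2\alpha}.
\]
Our aim is the following a priori estimate.

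\begin{thrm}
\label{apriori}
If $u$ is a Lipschitz $(0,q)$-form on $U$, supported in $K$, with
$u''=0$ on $y=0$, then
\[
\|u\|_{C^\alpha}\lesssim\|\cD u\|_\infty+\|u\|_\infty .
\]
\end{thrm}

For the normal part we use the $L^p$ estimate for the scalar Dirichlet
problem \cite[\S5.5]{Mo}.

\medskip
\noindent\textbf{(A)} \emph{Let $\varphi$ be a Lipschitz function
supported in $K$ which vanishes on $y=0$ and satisfies
$\sum\partial_i(a^{ij}\partial_j\varphi)=\operatorname{div}F$ in $y>0$.
Then $\|\nabla\varphi\|_p\le C(\|F\|_p+\|\varphi\|_p)$, where $C$
depends only on $U$, $K$, $p$, and the ellipticity constant and $C^1$
norm of $(a^{ij})$.}

\begin{lemma}
\label{normal}
For $u$ as in Theorem \ref{apriori},
$\|\nabla u''\|_p\lesssim\|\cD u\|_p+\|u\|_p$.
\end{lemma}

\begin{proof}
By \eqref{clifford}, $A_iA_j=-a^{ij}I+S_{ij}$ with $S_{ij}=-S_{ji}$.
Since $\sum\partial_i\partial_j(S_{ij}u)=0$,
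\[
\sum_i\partial_i\big(A_i(\cD u-A_0u)\big)
=-\sum_{i,j}\partial_i(a^{ij}\partial_ju)
-\sum_{i,j}\partial_i\big((\partial_jS_{ij})u\big).
\]
So each coefficient of $u''$ satisfies the hypotheses of (A) with
$|F|\lesssim|\cD u|+|u|$.
\end{proof}

For the tangential part we need a Liouville theorem. Use coordinates
$z\in\CC^{n-1}$ and $w=t+iy$, and consider fields
\[
Z_j=\partial_{z_j}+\ell_j(z)\partial_t,\qquad j<n,
\]
where each $\ell_j$ is a linear combination of the $z_l$ and
$\bar z_l$. Assume that
\begin{equation}
\label{heis}
[Z_j,Z_l]=0,\qquad[Z_j,\overline Z_l]=-2ic_{jl}\partial_t
\end{equation}
for a constant positive definite matrix $(c_{jl})$. Put
$\cD_0=\sum_{j<n}(e_j\overline Z_j-e_j^{\ast}Z_j)$.

\begin{lemma}
\label{liouville}
Let $v$ be continuous on $\{y\ge0\}$, with values in the span of the
$\bar\omega^J$ with $|J|=q$ and $n\notin J$. Suppose that $\cD_0v=0$
and $(\partial_y-i\partial_t)v=0$ as distributions in $y>0$, and that
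\begin{equation}
\label{growth}
|v(z,w)-v(z,w')|\lesssim|w-w'|^{\alpha},\qquad
|v(z,0)|\lesssim|z|^{2\alpha}.
\end{equation}
Then $v=0$.
\end{lemma}

\begin{proof}
By \eqref{car} and \eqref{heis},
\[
\cD_0^2=-\sum_jZ_j\overline Z_j-iH\partial_t,\qquad
H=2\sum_{j,l}c_{lj}\,e_je_l^{\ast}.
\]
The matrix $H$ is Hermitian. It is positive on the space where $v$
takes its values, because
$\langle Hv,v\rangle\gtrsim\sum_{l<n}|e_l^{\ast}v|^2=q|v|^2$. Since
$i\partial_tv=\partial_yv$, we obtain the heat equation
\begin{equation}
\label{heat}
H\partial_yv=-\sum_jZ_j\overline Z_jv .
\end{equation}
Also $v$ is holomorphic in $w$, so $(\partial_t^2+\partial_y^2)v=0$.
Together these give an elliptic equation for $v$, with principal part
$\sum Z_j\overline Z_j+\partial_t^2+\partial_y^2$. Thus $v$ is smooth
in $y>0$.

The derivative $\varphi=\partial_t^nv$ also solves \eqref{heat}. By
\eqref{growth} and Cauchy's estimates in $w$,
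\[
|\varphi|\lesssim y^{\alpha-n},\qquad
|\partial_y\varphi|\lesssim y^{\alpha-n-1}.
\]
For a real test function $\chi(z,t)$, integration by parts on a level
set of $y$ gives
\begin{align*}
\re\int\chi^2\langle H\partial_y\varphi,\varphi\rangle
&=\sum_j\int\Big(\chi^2|\overline Z_j\varphi|^2
+2\re\big\langle\chi\overline Z_j\varphi,
(\overline Z_j\chi)\varphi\big\rangle\Big)\\
&\ge-\sum_j\int|\overline Z_j\chi|^2|\varphi|^2 .
\end{align*}
As $\varphi$ and $\partial_y\varphi$ are bounded on each level set, the
resulting inequality extends by truncation to
\[
\chi=\big(1+R^{-4}(|z|^4+t^2)\big)^{-n},\qquad R>0 .
\]
By homogeneity, $|\overline Z_j\chi|\lesssim\chi/R$ and
$\int\chi^2\simeq R^{2n}$. Hence
$E(y)=\int\chi^2\langle H\varphi,\varphi\rangle$ satisfies
$E'\ge-CR^{-2}E$, with $C$ independent of $R$. For $0<y<R^2$ it follows
that
\[
E(y)\le e^{C}E(R^2)\lesssim R^{2n}R^{4(\alpha-n)}=R^{4\alpha-2n}.
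\]
Let $R\to\infty$. Then $\chi$ increases to $1$ and the right side tends
to $0$, so $\varphi=0$.

Thus $v$ is a polynomial in $w$ for each $z$, and \eqref{growth} shows
that it is independent of $w$. Now \eqref{heat} says that $v$ is
harmonic in $z$. Since $|v|\lesssim|z|^{2\alpha}$ and $2\alpha<1$, it
vanishes.
\end{proof}

The next lemma involves no boundary condition.

\begin{lemma}
\label{tangential}
If $u=u'$ is a Lipschitz $(0,q)$-form on $U$, supported in $K$, then
\begin{equation}
\label{tanest}
[u]_\alpha\lesssim
\|\cD_bu\|_p+\|(\partial_y-iT)u\|_p+\|u\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $P,P'\in U$, regard $P-P'$ as a tangent vector at the midpoint $M$
of $P$ and $P'$, and set
\[
d(P,P')=|P-P'|+|\partial\rho_M(P-P')|^{1/2},\qquad
[u]_{\ast}=\sup_{P\ne P'}\frac{|u(P)-u(P')|}{d(P,P')^{2\alpha}} .
\]
Since $|P-P'|\le d(P,P')\lesssim|P-P'|^{1/2}$, we have
$[u]_\alpha\lesssim[u]_{\ast}<\infty$. We prove \eqref{tanest} with
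$[u]_{\ast}$ on the left.

If this fails, there is a sequence of charts from the family, and of
forms $u$, such that $[u]_{\ast}=1$ and the right side of
\eqref{tanest} tends to $0$. We suppress the index of the sequence and
pass to subsequences freely. Choose $P\ne P'$ with $y(P)\le y(P')$ and
\[
|u(P)-u(P')|\ge\tfrac12\lambda^{2\alpha},\qquad\lambda=d(P,P').
\]
Then $\lambda\to0$, because $\|u\|_\infty\to0$. Define the affine map
\[
\Phi(z,t+iy)=P+\lambda\sum_{j<n}(z_jL_j+\bar z_j\overline L_j)_P
+\lambda^2(tT+y\partial_y)_P .
\]
Its Jacobian is comparable to $\lambda^{2n+2}$. One of $P,P'$ lies in
$K$, so $\Phi$ eventually maps any given compact subset of
$\{y\ge0\}$ into $U$. Put
\[
v_\lambda=\lambda^{-2\alpha}\big(u\circ\Phi-u(P)\big).
\]
We show that these functions have a nonzero limit which satisfies the
hypotheses of Lemma \ref{liouville}.

\emph{Convergence of the functions.} Let $A=(z,w)$ and $A'=(z',w')$. By
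\eqref{drho},
\begin{equation}
\label{vertical}
\partial\rho_P(\Phi A-\Phi A')=\tfrac i2\lambda^2(w-w').
\end{equation}
Moving the base point of $\partial\rho$ from $P$ to the midpoint $M$ of
$\Phi A$ and $\Phi A'$ changes this by $O(|M-P|\,|\Phi A-\Phi A'|)$.
Hence, on compact sets,
\begin{multline*}
\lambda^{-1}d(\Phi A,\Phi A')\le
C\Big(|z-z'|+|w-w'|^{1/2}+\big((|z|+|z'|)|z-z'|\big)^{1/2}\Big)\\
+O\big((\lambda|A-A'|)^{1/2}\big),
\end{multline*}
where $C$ does not depend on the compact set. Now $v_\lambda(0)=0$, and
$|v_\lambda(A)-v_\lambda(A')|$ is at most the left side raised to the
power $2\alpha$. By the Arzel\`a-Ascoli theorem, $v_\lambda$ converges
locally uniformly on $\{y\ge0\}$ to a function $v$. Taking $z=z'$, and
then $A=(z,0)$, $A'=0$, shows that $v$ satisfies \eqref{growth}.

From $d(P,P')=\lambda$ we get $|P'-P|\le\lambda$ and
$|\partial\rho_P(P'-P)|\lesssim\lambda^2$. By \eqref{vertical}, the
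points $\Phi^{-1}(P')$ stay in a compact subset of $\{y\ge0\}$. At
these points $|v_\lambda|\ge1/2$. Therefore $v\ne0$.

\emph{Convergence of the equations.} In the coordinates given by $\Phi$
with $\lambda$ replaced by $1$, the fields $L_j$ ($j<n$) and $T$ equal
$\partial_{z_j}$ and $\partial_t$ at the origin and have no
$\partial_y$ component. Let $\beta_j$ be the coefficient of
$\partial_t$ in $L_j$, so that $\beta_j(0)=0$. Pulling back by $\Phi$
itself turns $\lambda^2\partial_y$ into $\partial_y$, and gives
\[
\lambda L_j=\partial_{z_j}
+\lambda^{-1}\beta_j(\lambda z,\lambda^2w)\,\partial_t+O(\lambda),
\qquad
\lambda^2T=\partial_t+O(\lambda)
\]
in $C^\infty$ on compact sets. By Taylor's formula, along a
subsequence, $\lambda L_j$ converges in the same sense to a field
$Z_j=\partial_{z_j}+\ell_j(z)\partial_t$ with $\ell_j$ linear in
$z,\bar z$. We may also assume that $(c_{jl}(P))$ converges, and its
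limit is positive definite. Multiplying \eqref{bracket} by $\lambda^2$
and passing to the limit gives \eqref{heis}.

On any compact set, a change of variables shows that
\[
\|\lambda\cD_bv_\lambda\|_p+\|\lambda^2(\partial_y-iT)v_\lambda\|_p
\lesssim\lambda^{1-2\alpha-(2n+2)/p}
\big(\|\cD_bu\|_p+\|(\partial_y-iT)u\|_p\big).
\]
The exponent of $\lambda$ is zero, so the right side tends to $0$.
Hence $\cD_0v=0$ and $(\partial_y-i\partial_t)v=0$. Lemma
\ref{liouville} gives $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Since $1-2n/p>\alpha$, Lemma \ref{normal} and the Sobolev embedding
bound $[u'']_\alpha$. Lemma \ref{normal} and \eqref{split} bound the
right side of \eqref{tanest} for $u'$, and so Lemma \ref{tangential}
bounds $[u']_\alpha$.
\end{proof}

\section{$C^k$ estimates}
\label{ck}

Let $\Delta_0,\Delta_1,\dots$ be a Littlewood-Paley decomposition in
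the variable $x$. For real $s$, let $\cC^s$ be the space of
distributions on $\RR^{2n-1}\times\RR_+$ with
\[
\|\varphi\|_{(s)}=\sup_j2^{js}\|\Delta_j\varphi\|_\infty<\infty .
\]
This is the H\"older-Zygmund norm in $x$, taken uniformly in $y$. We
have $\cC^s\subset L^\infty$ for $s>0$, $C^\alpha\subset\cC^\alpha$, and
$C^l\subset\cC^l$ for integers $l\ge0$. Bernstein's inequality gives
$L^\infty(\RR_+,H^{-1})\subset\cC^{-n-1}$.

A \emph{tangential operator of order $\mu$} is a family, depending on
$y$, of pseudodifferential operators in $x$ with symbols bounded in
$S^\mu_{1,0}$. Besides the usual symbol calculus we use the following
two facts; see \cite[Chapter 13, \S8]{Ta}.

\medskip
\noindent\textbf{(B)} \emph{A tangential operator of order $\mu$ maps
$\cC^s$ to $\cC^{s-\mu}$ for all real $s$, with norm controlled by
finitely many seminorms of its symbol.}

\medskip
\noindent\textbf{(C)} \emph{If $\cD$ is a first order elliptic system
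on $\BB$ and $f\in L^2(\BB)$, then
\[
\|f\|_{C^{k+\alpha}(\frac12\BB)}\le
C\big(\|\cD f\|_{C^k(\BB)}+\|f\|_{L^2(\BB)}\big).
\]
Here $C$ depends only on $k$, $\alpha$, the size of the system, its
ellipticity constant, and bounds for finitely many derivatives of its
coefficients.}

\medskip
The next result is the counterpart of (C) at the boundary.

\begin{prop}
\label{local}
In an admissible chart, let $f\in L^2_{0,q}(\Omega)$ and
$\cD f\in C^k(\Omega)$. Suppose that
\begin{equation}
\label{bc}
(f,\mdbar\theta)_\Omega=(\vartheta f,\theta)_\Omega
\end{equation}
for all smooth $(0,q-1)$-forms $\theta$ with compact support in $\BB$.
Then
\[
\|f\|_{C^{k+\alpha}(\Omega\cap\eta\BB)}\lesssim
\|\cD f\|_{C^k(\Omega)}+\|f\|_{L^2(\Omega)} .
\]
\end{prop}

\begin{proof}
Normalize the right side to be $1$. We write $\varphi\in\cC^s_{loc}$ to
mean that $\|\chi\varphi\|_{(s)}$ has a uniform bound for each
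$\chi\in C_c^\infty(U)$. The coefficient of $\partial_y$ in $\cD$ is
invertible by \eqref{clifford}. Multiplying by its inverse, we get
\begin{equation}
\label{ode}
\partial_yf=\cL f+G,\qquad\|G\|_{C^k}\lesssim1,
\end{equation}
where $\cL$ is a first order differential operator in $x$. We cut off
the coefficients of $\cL$ outside a neighborhood of the supports of the
functions $\chi,\chi_1$ in use.

\emph{Step 1: boundary values.} Let $v=\chi f$ with
$\chi\in C_c^\infty(U)$. By \eqref{ode}, $v$ and $\partial_yv$ are
bounded in $L^2(\RR_+,H^{-1})$. So $v$ is a bounded continuous function
of $y\ge0$ with values in $H^{-1}$, and $f\in\cC^{-n-1}_{loc}$.
Integration by parts shows that
$(v,\mdbar\theta)-(\vartheta v,\theta)$ is the pairing of
$e_n^{\ast}v(\cdot,0)$ with $\theta(\cdot,0)$ against a nonvanishing
smooth density. It is zero by \eqref{bc} applied to $\bar\chi\theta$.
Hence $v''(\cdot,0)=0$.

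\emph{Step 2: tangential derivatives.} We claim that
\begin{equation}
\label{gain}
f\in\cC^s_{loc}\ \text{ and }\ \mu<\min(s,k)
\quad\Longrightarrow\quad f\in\cC^{\mu+\alpha}_{loc}.
\end{equation}
With $v=\chi f$, both $v$ and $(\partial_y-\cL)v$ are bounded in
$\cC^{\min(s,k)}$, by \eqref{ode}. Take $\chi_1\in C_c^\infty(U)$ equal
to $1$ near the support of $\chi$, and
$\psi\in C_c^\infty(\RR^{2n-1})$ equal to $1$ near $0$. For
$0<\epsilon<1$, let $S_\epsilon$ be the Fourier multiplier in $x$ with
symbol $(1+|\xi|^2)^{\mu/2}\psi(\epsilon\xi)$, and put
$u=\chi_1S_\epsilon v$.

For fixed $\epsilon$ the operator $S_\epsilon$ is smoothing in $x$, so
$u$ is Lipschitz by \eqref{ode}. By Step 1, $u''=0$ on $y=0$. Moreover
\[
(\partial_y-\cL)u=\chi_1S_\epsilon(\partial_y-\cL)v
+[\partial_y-\cL,\chi_1S_\epsilon]v .
\]
The operator $\chi_1S_\epsilon$ is scalar and of order $\mu$, uniformly
in $\epsilon$. So the commutator is also tangential of order $\mu$,
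uniformly in $\epsilon$. Since $\mu<\min(s,k)$, (B) gives
$\|u\|_\infty+\|\cD u\|_\infty\lesssim1$, and Theorem \ref{apriori}
gives $\|u\|_{C^\alpha}\lesssim1$.

The remainder $S_\epsilon v-u$ equals
$(1-\chi_1)S_\epsilon\chi(\chi_1f)$. The operator
$(1-\chi_1)S_\epsilon\chi$ has order $-\infty$, uniformly in
$\epsilon$, because the two cutoffs have disjoint supports. Thus
$\|S_\epsilon v\|_{(\alpha)}\lesssim1$. Letting $\epsilon\to0$ and using
(B), we get $\|v\|_{(\mu+\alpha)}\lesssim1$. This proves \eqref{gain}.

The claim holds for every $\alpha\in(0,1/2)$. Starting from Step 1,
finitely many applications give $f\in\cC^s_{loc}$ for any given
$s<k+1/2$. In particular $f\in\cC^{k+\alpha}_{loc}$.

\emph{Step 3: normal derivatives.} Differentiate \eqref{ode} $l-1$
times in $y$, and use $\partial_y^{l-1}G\in\cC^{k+1-l}_{loc}$. By
induction on $l$,
\[
\partial_y^lf\in\cC^{k+\alpha-l}_{loc},\qquad0\le l\le k+1 .
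\]
So if $\varphi$ is any derivative of $\chi f$ of order at most $k$,
then $\|\varphi\|_{(\alpha)}+\|\nabla\varphi\|_{(\alpha-1)}\lesssim1$,
where $\nabla$ includes $\partial_y$. Hence $\varphi$ is bounded, and
\[
|\varphi(P)-\varphi(P')|\lesssim
\sum_j\min\big(2^{-j\alpha},\,2^{j(1-\alpha)}|P-P'|\big)
\lesssim|P-P'|^\alpha .
\]
It remains to choose $\chi=1$ on $\{|x|\le b/2,\ y\le b/2\}$.
\end{proof}

We return to the domain $D$. For real $m$ define
\[
Q_{k,m}(f)=\sum_{j=0}^k\Big(\|\gamma^{m+j}\nabla^j\mdbar f\|_\infty
+\|\gamma^{m+j}\nabla^j\mdbar^{\ast}f\|_\infty\Big)+\|f\|_2 ,
\]
with the derivatives and sup norms taken on $D\cap\{\gamma>0\}$.

\begin{thrm}
\label{general}
Let $f\in L^2_{0,q}(D)\cap\Dom(\mdbar)\cap\Dom(\mdbar^{\ast})$,
$q\ge1$. If $0<\alpha<1/2$ and $N\ge k+\alpha+\max(n,m-1)$, then
\[
\|\gamma^Nf\|_{C^{k+\alpha}}\lesssim Q_{k,m}(f).
\]
\end{thrm}

\begin{proof}
Normalize $Q_{k,m}(f)=1$. For $\zeta\in D$ with $\gamma(\zeta)>0$, let
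$B_\zeta$ be the ball about $\zeta$ of radius $\eta c\gamma(\zeta)/6$.
There are two cases.

If the doubled ball $2B_\zeta$ lies in $D$, we dilate it to $\BB$ and
use (C). Otherwise $2B_\zeta$ contains a point $\zeta_0\in\partial D$.
By Lemma \ref{scale}, $\gamma(\zeta_0)\simeq\gamma(\zeta)$ and
$B_\zeta\subset\Psi(\eta\BB)$, where $\Psi$ is the dilation centered at
$\zeta_0$. We then use Proposition \ref{local}. Condition \eqref{bc}
holds because $f\in\Dom(\mdbar^{\ast})$.

In both cases the dilation has ratio $\delta\simeq\gamma(\zeta)$, and
we apply the estimate to the form whose coefficients are those of $f$
composed with the dilation. In the rescaled metric, $\cD f$ acquires a
factor $\delta$ and the $L^2$ norm a factor $\delta^{-n}$. On
$B_\zeta\cap D$ we therefore have
\[
\sum_{j\le k}\Big(\delta^j\sup|\nabla^jf|
+\delta^{j+\alpha}[\nabla^jf]_\alpha\Big)
\lesssim\delta^{1-m}+\delta^{-n}.
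\]
Let $F=\gamma^Nf$. By \eqref{weight} and the product rule, $F$
satisfies the same inequality with right side
$\delta^N(\delta^{1-m}+\delta^{-n})\lesssim\delta^{k+\alpha}$. Thus for
$j\le k$,
\begin{equation}
\label{whitney}
|\nabla^jF(\zeta)|\lesssim\gamma(\zeta)^{k+\alpha-j},\qquad
[\nabla^jF]_{\alpha,\,B_\zeta\cap D}\lesssim1 .
\end{equation}

If $\gamma$ vanishes at $\zeta_1\in D$, then
$\gamma(\zeta)\lesssim|\zeta-\zeta_1|$. The first bound in
\eqref{whitney} shows, by induction on $j\le k$, that $\nabla^jF$
exists, vanishes and is continuous at $\zeta_1$. So $F\in C^k(D)$, and
that bound holds on all of $D$.

Finally let $\zeta,\zeta'\in D$ lie in one chart, with
$\gamma(\zeta')\le\gamma(\zeta)$. If $\gamma(\zeta)>0$ and
$\zeta'\in B_\zeta$, the second bound in \eqref{whitney} gives
$|\nabla^jF(\zeta)-\nabla^jF(\zeta')|\lesssim|\zeta-\zeta'|^\alpha$.
Otherwise $\gamma(\zeta')\le\gamma(\zeta)\lesssim|\zeta-\zeta'|$, and
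the first bound gives the same conclusion.
\end{proof}

The case $m=2$ contains the variant of Theorem \ref{old} stated at the
end of \cite{Eh}, with the weight $\gamma^{n+k+\alpha}$. Away from
$\partial D$ we used only that $\gamma$ is Lipschitz and satisfies
\eqref{weight}. So if $r$ is given only near $\partial D$, as in
\cite{EL}, one may continue $\gamma$ into $D$ as any smooth positive
function.

\begin{proof}[Proof of Theorem \ref{new}]
Let $g$ be $\mdbar f$ or $\mdbar^{\ast}f$, and write
$g=\gamma^{-k-2}(\gamma^{k+2}g)$. By \eqref{weight},
\[
\gamma^{k+2+j}|\nabla^jg|\lesssim\|\gamma^{k+2}g\|_{C^k},\qquad j\le k .
\]
Hence $Q_{k,k+2}(f)$ is bounded by the right side of \eqref{main}.
Apply Theorem \ref{general} with $m=k+2$.
\end{proof}

As in \cite{Eh}, the theorem applies to canonical solutions.

\begin{cor}
Let $q\ge2$, let $f\in L^2_{0,q}(D)$ be in the range of $\mdbar$, and
let $u$ be the solution of $\mdbar u=f$ orthogonal to $\ker\mdbar$. For
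$\alpha$ and $N$ as in Theorem \ref{new},
\[
\|\gamma^Nu\|_{C^{k+\alpha}}\lesssim\|\gamma^{k+2}f\|_{C^k}+\|u\|_2 .
\]
If $u=\mdbar^{\ast}N_qf$ with a bounded $\mdbar$-Neumann operator
$N_q$, then $\|u\|_2$ may be replaced by $\|f\|_2$.
\end{cor}

\begin{proof}
The form $u$ is orthogonal to the range of $\mdbar$, so
$u\in\Dom(\mdbar^{\ast})$ and $\mdbar^{\ast}u=0$. Apply Theorem
\ref{new} in degree $q-1$. For the last statement, use
$\|u\|_2^2=(f,N_qf)$.
\end{proof}

\end{document}
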